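\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Result}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\x{\stackrel{\textstyle\otimes}{,}}
\def\g{\mathfrak{g}}
\def\s{\mathfrak{s}}
\def\z{\mathfrak{z}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\CC{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title{R-Matrices without Dynamical Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The R-matrices obtained by diagonalizing a Lax matrix $L$, or from a
generalized inverse of $\ad L$, generally have poles on phase space. We
determine when these can be removed, for any reductive Lie algebra, assuming
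that the points where $L$ is irregular are in general position. With a
spectral parameter, involution of the spectral invariants is enough: there is
an R-matrix, holomorphic on the whole phase space, whose only singularity is a
simple pole at $u=v$. Its residue is a combination of Hessians of invariant
polynomials and can be read off from the Poisson brackets at eigenvalue
crossings. Without a spectral parameter, a holomorphic R-matrix exists as soon
as one exists at each point separately. All holomorphic ambiguities are found,
and the results also hold with polynomials in place of holomorphic functions.
\end{abstract}

\section{Introduction}

A Lax equation $\dot L=[L,M]$ supplies a Hamiltonian system with conserved
quantities, the invariants of $L$. These Poisson commute whenever there is a
classical R-matrix, that is a solution of
\beq
[R,L\otimes1]-[R^T,1\otimes L]=\{L\x L\}.
\label{rmatrix}
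\eeq
Babelon and Viallet \cite{BV} proved a converse. If the eigenvalues of $L$ are
in involution, an R-matrix can be built from the matrix that diagonalizes $L$
and from its derivatives. Braden \cite{Br,Br2} dispensed with diagonalization
by treating (\ref{rmatrix}) as a linear equation at each point of phase space.
He found the necessary and sufficient condition $(C2)$ for a solution at that
point, and wrote the general solution in terms of a generalized inverse of
$\ad L$. He gave such an inverse explicitly wherever the root space block
$\Lambda$ of $\ad L$ is invertible.

Neither construction controls $R$ as a function on phase space. The first can
break down where eigenvalues meet. The second has poles on $\det\Lambda=0$,
and no generalized inverse is continuous where the rank of $\ad L$ drops.
Degenerate eigenvalues have been left to be treated case by case (see the
remark in \cite{AR}). The familiar R-matrices with spectral parameter behave
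quite differently: they are regular on phase space and have a simple pole at
$u=v$. In the oscillator example of \cite{Br} a suitable choice of the free
parameters trades the dynamical pole for one at $u=v$.

We show that this is a general phenomenon. Suppose the points where $L(u)$ is
irregular satisfy the general position conditions $(G1)$--$(G3)$ below, which
do not involve the Poisson bracket. Then the spectral invariants are in
involution if and only if there is an R-matrix
\beq
R(u,v)=\frac{1}{u-v}\sum_i\rho_i(v)H_i(v)+R_0(u,v),
\label{main}
\eeq
where $H_i(v)$ is the Hessian of the $i$th basic invariant polynomial at
$L(v)$, and the functions $\rho_i$ and the matrix $R_0$ have no singularities
at all. We find exactly which residues occur, and so when the pole can be
removed. For nondegenerate solutions $r(u-v)$ of the classical Yang--Baxter
equation in a simple Lie algebra, a simple pole with Casimir residue is a
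theorem of Belavin and Drinfeld \cite{BD}. Here $R$ may be dynamical and no
Yang--Baxter equation is assumed. Without a spectral parameter involution is
not enough, as the periodic Toda chain will show. In that case we prove, again
in general position, that the pointwise condition $(C2)$ already gives a
holomorphic R-matrix.

The method is to replace the generalized inverse of $\ad L$ by a free
resolution. This resolution expresses a theorem of Dixmier \cite{Dix} (see
also \cite{Pa}): a polynomial vector field on a semisimple Lie algebra that
annihilates the invariants has the form $x\mapsto[x,y(x)]$ with $y$
polynomial. Equation (\ref{rmatrix}) is the corresponding problem for
bivectors. We take the tensor and exterior squares of the resolution, a
standard device in commutative algebra \cite{We}, and show that they remain
exact. The obstruction to a regular R-matrix then cannot be concentrated in
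codimension five or more, so it is enough to calculate it at the simplest
degenerations of $L$.

Section 2 contains the statements. The results without spectral parameter are
proved in section 3 and the others in section 4. In section 5 we verify the
hypotheses in examples and see what happens when they fail. Section 6 records
some remaining questions.

\section{Four Results}

Let $\g$ be a complex reductive Lie algebra of dimension $n$ and rank $\ell$,
with a nondegenerate invariant symmetric form $(\ ,\ )$. The phase space $\cM$
is a Stein manifold with a holomorphic Poisson bracket. It might be a smooth
affine variety, the complement of a hypersurface in $\CC^{2k}$, or a small
ball in any complex Poisson manifold. Let $L:\cM\to\g$ be holomorphic. In an
orthonormal basis elements of $\g\otimes\g$ are $n\times n$ matrices,
$A=\ad L$ is antisymmetric, and (\ref{rmatrix}) becomes \cite{Br}
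\beq
A^TR-R^TA=B,\qquad B^{\mu\nu}=\{L^\mu,L^\nu\}.
\label{mat}
\eeq
The kernel of $A$ is the centralizer $\g_L$, and Braden's condition for
solvability at a point is
$$
(C2)\qquad x^TBy=0\quad\text{for all }x,y\in\g_L .
$$

Choose homogeneous generators $f_1,\dots,f_\ell$ of the invariant polynomials,
each either linear on the centre or an invariant of one simple ideal. Let $J$
be the $n\times\ell$ matrix with columns $\nabla f_i(L)$, let $H_i$ be the
Hessian of $f_i$ at $L$, and set
$$
w=\nabla f_1(L)\wedge\dots\wedge\nabla f_\ell(L).
$$
The components of $w$ are the maximal minors of $J$. Invariance gives $AJ=0$
and $AH_i=H_iA$, and the invariants of $L$ are in involution exactly when
$J^TBJ=0$. By Kostant's theorem \cite{Ko}, $L$ is regular ($\dim\g_L=\ell$) if
and only if $w\ne0$, and the columns of $J$ are then a basis of $\g_L$. We
write $\Sigma=\{w=0\}$ for the irregular locus.

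For $gl(N)$ with the trace form and $f_k=\Tr L^k/k$ we have
$$
w=1\wedge L\wedge\dots\wedge L^{N-1},\qquad
H_k=\sum_{a+b=k-2}(L^a\otimes L^b)P,
$$
where $P$ is the permutation operator. Here $\Sigma$ is the set where some
eigenspace of $L$ has dimension greater than one.

Call a point of $\Sigma$ a \emph{crossing} if $L$ is semisimple there and
$\g_L=\s\oplus\z$, with $\s\cong sl(2)$ and $\z$ the centre of $\g_L$. For
$gl(N)$ this means that $L$ is diagonalizable, with one double eigenvalue and
the rest simple. Write $\xi_\s$ for the orthogonal projection of $\xi\in\g$ to
$\s$. The crossing is \emph{conical} if $(dL)_\s$ maps the tangent space onto
$\s$. We shall see that the conical crossings are the complement of an
analytic subset of $\Sigma$. They are therefore dense once each irreducible
component contains one. The empty set is understood to satisfy every lower
bound on codimension.

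\begin{thm}\label{r1}
Suppose that conical crossings are dense in $\Sigma$, and that the set where
$\rank J\le\ell-2$ has codimension at least five. The following are
equivalent:
\begin{itemize}
\item[(i)] there is an R-matrix holomorphic on $\cM$;
\item[(ii)] $(C2)$ holds at every point;
\item[(iii)] the invariants of $L$ are in involution, and $(C2)$ holds on a
dense subset of $\Sigma$.
\end{itemize}
If $R$ is one holomorphic R-matrix, the others are precisely $R+JY+ZA$ with
$Y$, $Z$ holomorphic and $Z^T=Z$.
\end{thm}

The hypotheses hold if $L$ is everywhere regular, whether or not it is
semisimple. They also hold if $L$ is a submersion,\footnote{It is enough to
take $\cM=\g$ and $L$ the identity. Each level set of $(f_1,\dots,f_\ell)$ is
a finite union of orbits \cite{Ko}. Irregular orbits have dimension at most
$n-\ell-2$ and lie over the discriminant hypersurface, so $\codim\Sigma\ge3$.
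By (\ref{res}) and $(T2)$ below, every component has codimension exactly
three. Irregular orbits other than crossings lie over a set of codimension
two, so crossings are dense. Finally $\rank J=\ell-1$ when $\dim\g_L=\ell+2$
\cite[\S8]{Sl}. Orbits with smaller rank thus have dimension at most
$n-\ell-4$, and their union has codimension at least five.} and so Result
\ref{r1} contains a version of Dixmier's theorem for bivector fields on $\g$.

The residue of an R-matrix at $u=v$ satisfies the homogeneous equation
(\ref{mat}) with the opposite sign. This equation has additional solutions.

\begin{thm}\label{r2}
Let $L$ be a holomorphic map from a Stein manifold to $\g$. Suppose that
$\codim\Sigma\ge3$ and that $\rank J=\ell-1$ on a dense subset of $\Sigma$.
The holomorphic solutions of $A^T\Omega+\Omega^TA=0$ are precisely
\beq
\Omega=\sum_i\rho_iH_i+JY+ZA,\qquad Z^T=-Z,
\label{plus}
\eeq
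with $\rho_i$, $Y$ and $Z$ holomorphic.
\end{thm}

Now let $L$ be holomorphic on $\cM\times U$, where $U\subset\CC$ is a domain.
(Any poles of $L(u)$ are excluded from $U$.) The dependence on $m\in\cM$ will
usually be suppressed. With $R^\pi(u,v)=R^T(v,u)$ the R-matrix equation is
\beq
A^T(u)R(u,v)-R^\pi(u,v)A(v)=B(u,v),\qquad
B^{\mu\nu}=\{L^\mu(u),L^\nu(v)\}.
\label{matsp}
\eeq
We have $B^\pi=-B$, and involution of the spectral invariants means
$J^T(u)BJ(v)=0$. The condition $(C2')$ of \cite{Br} is that $x^TBy=0$ for
$x\in\g_{L(u)}$ and $y\in\g_{L(v)}$. The locus $\Sigma$ now lies in
$\cM\times U$, and $dL$ includes the derivative in $u$. Put
$$
\Sigma^{(2)}=\{(m,u,v):\ L(u)\text{ and }L(v)\text{ are both irregular at }m\}.
$$
Our general position conditions are the following.
\begin{itemize}
\item[$(G1)$] $\Sigma$ has codimension at least three in $\cM\times U$.
\item[$(G2)$] The part of $\Sigma^{(2)}$ with $u\ne v$ has codimension at
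least five in $\cM\times U\times U$.
\item[$(G3)$] $\partial_uw\ne0$ on a dense subset of $\Sigma$.
\end{itemize}
The expected codimensions in $(G1)$ and $(G2)$ are three and six. At a
crossing the condition $\partial_uw\ne0$ says that $(\partial_uL)_\s\ne0$.
Our main result is

\begin{thm}\label{r3}
Assume $(G1)$--$(G3)$. The spectral invariants are in involution if and only
if there is an R-matrix of the form (\ref{main}), with $\rho_i$ holomorphic on
$\cM\times U$ and $R_0$ holomorphic on $\cM\times U\times U$. For given
$\rho_i$ the freedom in $R_0$ is precisely the addition of $J(u)Y+ZA(v)$, with
$Y$, $Z$ holomorphic and $Z^\pi=Z$.
\end{thm}

The residue can be found without solving (\ref{matsp}). Let $\Sigma^\circ$ be
the set of conical crossings at which $(\partial_uL)_\s\ne0$.

\begin{thm}\label{r4}
Assume $(G1)$--$(G3)$, that conical crossings are dense in $\Sigma$, and that
the spectral invariants are in involution. There is a unique function $\kappa$
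on $\Sigma^\circ$ such that
\beq
x^TB(u,u)\,y=\kappa\,\big(\partial_uL,[x,y]\big)
\qquad\text{for all }x,y\in\g_{L(u)}.
\label{kappa}
\eeq
Holomorphic functions $\rho_i$ occur in an R-matrix (\ref{main}) if and only
if $\sum_i\rho_iH_i$ acts on $\s$ as the scalar $\kappa$ at every point of
$\Sigma^\circ$. In particular, an R-matrix with no pole exists if and only if
$\kappa=0$, or equivalently if and only if $(C2')$ holds everywhere.
\end{thm}

If $\cM$ is a smooth affine variety, $U$ is the complement of a finite set,
and $L$ and the bracket are algebraic, all four results hold with regular
algebraic functions in place of holomorphic ones. Indeed each existence step
in the proofs solves a system of linear equations over the ring of functions.
Such a system with algebraic coefficients has an algebraic solution whenever
it has a holomorphic one, because the analytic local rings are faithfully flat
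over the algebraic ones \cite{Se} and the variety is affine.

\section{The R-matrix}

Let $\cO$ be the sheaf of holomorphic functions on a complex manifold. We use
three standard theorems, in which free modules have finite rank.
\begin{itemize}
\item[$(T1)$] If the homology in positive degrees of a complex
$0\to E_k\to\dots\to E_0$ of free $\cO$-modules is supported in codimension at
least $k$, then that homology vanishes.
\item[$(T2)$] A module with a free resolution of length $k$ has no nonzero
local section whose support has codimension greater than $k$.
\item[$(T3)$] On a Stein manifold, a global section that is locally in the
image of a map of coherent sheaves is the image of a global section.
\end{itemize}
The first two are the acyclicity lemma of Peskine and Szpiro and the
Auslander--Buchsbaum formula \cite[Chapters 19, 20]{Eis}, each applied at a
minimal prime of the support in question. The third follows from Cartan's
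Theorem B \cite{GR}.

Put $Q=\coker J^T$, a sheaf with support $\Sigma$, and consider
\beq
0\longrightarrow\cO^\ell\stackrel{J}{\longrightarrow}\cO^n
\stackrel{A^T}{\longrightarrow}\cO^n\stackrel{J^T}{\longrightarrow}\cO^\ell
\longrightarrow Q\longrightarrow0 .
\label{res}
\eeq
Off $\Sigma$ this is an exact sequence of vector bundles, by Kostant's theorem
and the antisymmetry of $A$. Throughout this section $\codim\Sigma\ge3$, and
so (\ref{res}) is exact everywhere by $(T1)$. (For Result \ref{r1} the bound
on the codimension follows from (\ref{dw}) below.) By $(T2)$, $Q$ has no
nonzero section supported in codimension four or more. We write
$C=\coker A\cong\im J^T$, so that
\beq
0\to C\to\cO^\ell\to Q\to0
\label{CQ}
\eeq
is exact.

Near a point where $\rank J=\ell-1$, invertible row and column operations
bring $J^T$ to block diagonal form, with an identity block of size $\ell-1$
and one further row. The entries of that row generate the ideal $I$ of maximal
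minors. Locally, then,
\beq
C\cong\cO^{\ell-1}\oplus I,\qquad Q\cong\cO/I .
\label{local}
\eeq

\paragraph{Crossings.}
Let $x\in\g$ be a crossing, so that $\g=[x,\g]\oplus\s\oplus\z$ orthogonally
and $\dim\z=\ell-1$. By equivariance the gradients $\nabla f_i(x)$ lie in $\z$
and the Hessians commute with $\ad\g_x$. Each Hessian therefore preserves $\z$
and acts on $\s$ as a scalar. On a Cartan subalgebra containing $x$, $w$ is a
constant nonzero multivector times the product of the positive roots
\cite[\S3.13]{Hu}. Just one of these roots vanishes at $x$, so $dw\ne0$ there.
This forces $\rank J=\ell-1$ and $\im J=\z$.

Let $k\in\CC^\ell$ span $\ker J$ at $x$, and let $\nu$ be the eigenvalue on
$\s$ of $H=\sum k_iH_i$. Then $dw(\xi)=\omega\wedge H\xi$ for a generator
$\omega$ of $\bigwedge^{\ell-1}\z$. As $H\z\subset\z$ and $H[y,x]=[y,Jk]=0$
for all $y\in\g$, we obtain
\beq
dw(\xi)=\nu\,\omega\wedge\xi_\s,\qquad\nu\ne0 .
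\label{dw}
\eeq

A crossing of $L$ is thus conical exactly when $dw$ has rank three. An
irregular element fails to be a crossing exactly when two or more positive
roots vanish on its semisimple part, which is a closed algebraic condition.
So the conical crossings are the complement of an analytic subset of $\Sigma$,
as claimed earlier.

At a conical crossing $I$ contains three functions $y_1,y_2,y_3$ with
independent differentials. Locally $\Sigma$ lies in the submanifold $\{y=0\}$.
It must be the whole of it, since $Q\ne0$ cannot be supported in codimension
four. Every element of $I$ then vanishes on this submanifold, and so
$I=(y_1,y_2,y_3)$. The Koszul resolution of $\cO/I$ gives, near the crossing,
\beq
\Tor_j(Q,Q)\cong Q^{\binom3j}.
\label{koszul}
\eeq

\paragraph{Proof of Result \ref{r1}.}
Let $F$ be the resolution $0\to\cO^\ell\to\cO^n\to\cO^n$ of $C$ contained in
(\ref{res}). The complex $F\otimes F$ has length four and homology
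$\Tor_i(C,C)$. In matrix form its differentials from degrees two and one are
\beq
(Y,Z,Y')\mapsto(JY+ZA,\ Y'J^T-A^TZ),\qquad (R,R')\mapsto A^TR+R'A .
\label{diff}
\eeq
Exchange of the two factors, with the usual signs, is an involution of the
complex. In degrees zero, one and two it is
$$
B\mapsto B^T,\qquad(R,R')\mapsto(R'^T,R^T),\qquad
(Y,Z,Y')\mapsto(Y'^T,-Z^T,Y^T).
$$
Let $E$ be its $(-1)$-eigenspace, a direct summand consisting of free modules.
The last two differentials of $E$ are $(Y,Z)\mapsto JY+ZA$, with $Z$
symmetric, and $R\mapsto A^TR-R^TA$.

We first show that $E$ is exact in positive degrees. This is clear off
$\Sigma$, where $C$ is locally free. By (\ref{CQ}) we have
$\Tor_i(C,C)\cong\Tor_{i+2}(Q,Q)$ for $i\ge1$. At a conical crossing
(\ref{koszul}) shows that this vanishes for $i\ge2$ and is cyclic for $i=1$.
The pair of identity matrices $(1,1)$ is a cycle, since $A^T+A=0$, and we
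claim that it generates $\Tor_1(C,C)$. Otherwise its class would lie in the
maximal ideal times $\Tor_1(C,C)$, and evaluating at the crossing would give
$1=JY+ZA$. Applied to a vector of $\s$ this gives $\s\subset\im J=\z$, which
is false.

The generator $(1,1)$ is fixed by the involution. Hence $E$ has no homology in
positive degrees at a conical crossing. The support of this homology is then a
nowhere dense analytic subset of $\Sigma$, and has codimension at least four.
By $(T1)$ the homology vanishes. Exactness in degree one, with $(T3)$, is the
assertion about ambiguities.

Now let $\beta\in C\otimes C$ be the class of $B$. Since $B^T=-B$, it lies in
the summand resolved by $E$. By $(T3)$ a holomorphic R-matrix exists exactly
when $\beta=0$. The fibre of $C\otimes C$ at a point is the space of bilinear
forms on $\g_L$, and $(C2)$ says that $\beta$ vanishes in this fibre. The
implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate, the second
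because the columns of $J$ lie in $\g_L$.

Assume (iii). Involution says that $\beta$ lies in
$$
\mathcal T=\ker\big(C\otimes C\to\cO^\ell\otimes\cO^\ell\big)
\cong\Tor_1(Q,C)\cong\Tor_2(Q,Q),
$$
where the isomorphisms come from (\ref{CQ}). In particular $\beta$ vanishes
off $\Sigma$. Near a conical crossing $\mathcal T\cong(\cO/I)^3$. In terms of
(\ref{local}), $\mathcal T$ contains the three elements
$$
\tau_{ab}=y_a\otimes y_b-y_b\otimes y_a\in I\otimes I,\qquad a<b .
$$
At each nearby point of $\Sigma$ the $y_a$ are a basis of the fibre of $I$, so
the $\tau_{ab}$ are independent in the fibre of $C\otimes C$. They are then
independent in the fibre of $\mathcal T$, and generate $\mathcal T$ by
Nakayama's lemma. Write $\beta=\sum b_{ab}\tau_{ab}$. By (iii) the $b_{ab}$
vanish on a dense subset of $\Sigma$. They therefore lie in $I$, and $\beta=0$
near the crossing. It follows that the support of $\beta$ has codimension at
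least four.

Next take any point where $\rank J=\ell-1$. Tensoring the resolution
(\ref{res}) with $Q$ exhibits $\Tor_2(Q,Q)$ as a submodule of
$\coker(J:Q^\ell\to Q^n)$. By the block form of $J$ this cokernel is
$Q^{n-\ell+1}$, which has no nonzero section supported in codimension four.
So $\beta$ vanishes near this point too.

The support of $\beta$ now lies in the set where $\rank J\le\ell-2$, of
codimension at least five. As $E$ is a free resolution of length four, $(T2)$
gives $\beta=0$. This proves Result \ref{r1}.

\paragraph{Proof of Result \ref{r2}.}
Substitution shows that each term of (\ref{plus}) is a solution. Conversely
let $\Omega$ be a solution, so that $A\Omega=\Omega^TA$. Then $A\Omega J=0$,
and by (\ref{res}) $\Omega J=Jc$ for a unique holomorphic $\ell\times\ell$
matrix $c$. Since $c^TJ^T=J^T\Omega^T$, the matrix $c^T$ induces an
endomorphism $\theta_\Omega$ of $Q$, which is $\cO$-linear in $\Omega$. Write
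$c_i$ and $\theta_i$ for the matrix and the endomorphism belonging to $H_i$.
There are three steps.

The first is to show that
\beq
\theta_\Omega=0\quad\Longrightarrow\quad\Omega=JY+ZA\ \text{ with }Z^T=-Z .
\label{trivial}
\eeq
If $\theta_\Omega=0$ then $c=Y_1J$ for a holomorphic $Y_1$, by $(T3)$. Hence
$(\Omega-JY_1)J=0$. Applying (\ref{res}) to the rows gives
$\Omega=JY_1+Z_1A$. The equation for $\Omega$ now reads $A(Z_1+Z_1^T)A=0$, and
so $(Z_1+Z_1^T)A=JY_2$. We may take $Y=Y_1+\frac12Y_2$ and
$Z=\frac12(Z_1-Z_1^T)$.

The second step is to find a section $e$ of $Q$ such that the $\theta_i(e)$
generate $Q$. The matrices $c_i$ are pulled back by $L$ from $\g$, where
\beq
H_i\nabla f_j=\sum_kc_{ij}^k\nabla f_k .
\label{christ}
\eeq
Suppose first that $\g$ is simple. Let $d_i=\deg f_i$, with $d_\ell$ the
largest degree. By uniqueness the $c_{ij}^k$ are invariant and homogeneous of
degree $d_i+d_j-d_k-2$, so they are polynomials in $f_1,\dots,f_\ell$. Pair
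(\ref{christ}) with the point $x$ at which it is evaluated. Euler's identity
gives
$$
(d_i-1)(\nabla f_i,\nabla f_j)=\sum_kd_kf_k\,c_{ij}^k,
$$
and therefore
$$
d_\ell\,c_{ij}^\ell(0)=(d_i-1)\,
\frac{\partial(\nabla f_i,\nabla f_j)}{\partial f_\ell}\bigg|_{f=0}.
$$
A theorem of Saito \cite{Sa} (see also \cite[Corollary 2.2]{Du}) states that
the matrix $\partial(\nabla f_i,\nabla f_j)/\partial f_\ell$ has constant
nonzero determinant. It is stated for the invariants of an irreducible Coxeter
group, and applies here by restriction to a Cartan subalgebra. Thus
$\det(c_{ij}^\ell)$ is a homogeneous polynomial that does not vanish at the
origin, and so is a nonzero constant.

If $e_j$ denotes the image in $Q$ of the $j$th basis vector of $\cO^\ell$,
then $\theta_i(e_\ell)=\sum_jc_{ij}^\ell e_j$. Hence $e=e_\ell$ has the
required property. For reductive $\g$, $Q$ is the direct sum of the modules
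belonging to the simple ideals, and each $\theta_i$ acts on at most one
summand. We then take $e$ to be the sum of the sections just found. (The
analogous ring structure on a Coxeter discriminant, and its relation to
Hessians, is studied in \cite{GMS}.)

For the third step use $(T3)$ to write
$\theta_\Omega(e)=\sum\rho_i\theta_i(e)$ with holomorphic $\rho_i$, and put
$\theta=\theta_\Omega-\sum\rho_i\theta_i$. Where $\rank J\ge\ell-1$ the module
$Q$ is locally cyclic, so its endomorphisms commute. There
$\theta\theta_i(e)=\theta_i\theta(e)=0$ for all $i$, whence $\theta=0$. The
image of $\theta$ is thus supported in codimension at least four, and so
vanishes. Applying (\ref{trivial}) to $\Omega-\sum\rho_iH_i$ proves Result
\ref{r2}.

We shall also need the following fact: \emph{at a crossing, $\theta_i$ acts on
the one-dimensional fibre of $Q$ by the eigenvalue of $H_i$ on $\s$.} This may
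be checked on $\g$. The fibre is dual to $\ker J=\CC k$, so $\theta_i$ acts on
it by the number $\mu$ for which $c_ik=\mu k$. Differentiate $H_iJk=Jc_ik$ in
a direction $\xi\in\s$, holding $k$ fixed. At the crossing $Jk=0$ and
$(\partial_\xi J)k=\nu\xi$, and so
$$
\nu H_i\xi=\mu\nu\,\xi+J(\partial_\xi c_i)k .
$$
The last term lies in $\z$ and $\nu\ne0$. Hence $H_i\xi=\mu\xi$.

\section{Inclusion of Spectral Parameter}

\paragraph{Proof of Result \ref{r3}.}
If (\ref{matsp}) holds for $u\ne v$, then $J^T(u)BJ(v)=0$ there and, by
continuity, everywhere. For the converse we work on $\cM\times U\times U$. By
$(G1)$ the complexes $F_u$ and $F_v$ formed from $L(u)$ and $L(v)$ resolve
modules $C_u$ and $C_v$. The differentials of $F_u\otimes F_v$ are those of
(\ref{diff}), with matrices on the left evaluated at $u$ and those on the
right at $v$.

Off $\Sigma^{(2)}$ one of $C_u$, $C_v$ is locally free, so the homology of
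$F_u\otimes F_v$ in positive degrees is supported on $\Sigma^{(2)}$. The part
of $\Sigma^{(2)}$ on the diagonal $u=v$ has codimension at least four by
$(G1)$, and the rest has codimension at least five by $(G2)$. Therefore, by
$(T1)$, $F_u\otimes F_v$ is a free resolution of $C_u\otimes C_v$ of length
four.

This settles the ambiguity. Substitution shows that
\beq
J(u)Y+ZA(v),\qquad Z^\pi=Z,
\label{hom}
\eeq
solves the homogeneous equation (\ref{matsp}), whether or not $Y$ and $Z$ have
poles. If $R$ is a holomorphic solution of the homogeneous equation, then
$(R,-R^\pi)$ is a cycle and hence a boundary:
$$
R=J(u)Y+ZA(v),\qquad -R^\pi=Y'J^T(v)-A^T(u)Z .
$$
Applying $\pi$ to the second equation gives $R=-J(u)Y'^\pi+Z^\pi A(v)$. The
average of the two expressions for $R$ has the form (\ref{hom}).

Now assume involution, and let $\beta$ be the class of $B$ in
$C_u\otimes C_v$. Let $\delta$ be any maximal minor of $J$. By Cramer's rule
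$J^TK=\delta\cdot1$ for a holomorphic $n\times\ell$ matrix $K$. Write
$$
\delta(u)B=\big(\delta(u)-K(u)J^T(u)\big)B+K(u)J^T(u)B .
$$
The first term is annihilated on the left by $J^T(u)$, so by (\ref{res}) it
has the form $A^T(u)R_1$. By involution the second is annihilated on the right
by $J(v)$, so it has the form $R_2A(v)$. Thus $\delta(u)\beta=0$, and in the
same way $\delta(v)\beta=0$.

Take a point of the diagonal at which $\partial_uw\ne0$, and a minor with
$\partial_u\delta\ne0$ there. Nearby $\delta(u)-\delta(v)$ is $u-v$ times a
nonvanishing function, and so $(u-v)\beta=0$. Also $\beta=0$ off
$\Sigma^{(2)}$, since there some $\delta(u)$ or $\delta(v)$ is invertible. The
support of $(u-v)\beta$ is therefore contained in
$$
\big(\Sigma^{(2)}\cap\{u\ne v\}\big)\ \cup\
\{u=v,\ w=0,\ \partial_uw=0\}.
$$
The first set has codimension at least five by $(G2)$. By $(G1)$ and $(G3)$
the equations $w=\partial_uw=0$ define a set of codimension at least four in
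$\cM\times U$, so the second set also has codimension at least five. By $(T2)$,
$$
(u-v)\beta=0\quad\text{everywhere}.
$$

By $(T3)$ there are now global holomorphic $S_1$, $S_2$ with
$$
(u-v)B=A^T(u)S_1+S_2A(v).
$$
The left-hand side is fixed by $\pi$. Averaging, we find that
$S=\frac12(S_1+S_2^\pi)$ satisfies
\beq
A^T(u)S+S^\pi A(v)=(u-v)B .
\label{Seq}
\eeq
Equivalently, $S/(u-v)$ is an R-matrix.

It remains to normalize the residue $\Omega(v)=S(v,v)$. Setting $u=v$ in
(\ref{Seq}) gives $A^T\Omega+\Omega^TA=0$. Wherever $\rank J\le\ell-2$ all
first derivatives of $w$ vanish, so $(G3)$ implies that $\rank J=\ell-1$ on a
dense subset of $\Sigma$. Result \ref{r2} therefore applies on $\cM\times U$,
and $\Omega$ has the form (\ref{plus}). With the $Y$ and the antisymmetric $Z$
appearing there,
\beq
J(u)\,\frac{Y(v)}{u-v}+\frac{Z(u)+Z(v)}{2(u-v)}\,A(v)
\label{subtract}
\eeq
is of the form (\ref{hom}) and has residue $JY+ZA$. Subtracting it from
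$S/(u-v)$ leaves an R-matrix of the form (\ref{main}). This proves Result
\ref{r3}.

\paragraph{Proof of Result \ref{r4}.}
Take any R-matrix (\ref{main}) and put $\Omega=\sum\rho_iH_i$. This matrix is
symmetric and commutes with $A$. Equation (\ref{matsp}) reads
$$
B=\frac{\Omega(u)A(v)-A(u)\Omega(v)}{u-v}+A^T(u)R_0-R_0^\pi A(v),
$$
and on the diagonal it becomes
$$
B=(\partial_u\Omega)A-(\partial_uA)\Omega+A^TR_0-R_0^TA .
$$
For $x,y\in\g_L$ only the second term contributes to $x^TBy$, and so
$$
x^TBy=-\big(x,[\partial_uL,\Omega y]\big)=\big(\partial_uL,[x,\Omega y]\big).
$$
At a crossing $\Omega$ preserves $\z$ and acts on $\s$ as a scalar $\kappa$,
whence $[x,\Omega y]=\kappa[x,y]$. This proves (\ref{kappa}). Since
$[\s,\s]=\s$ and $(\partial_uL)_\s\ne0$ on $\Sigma^\circ$, that equation
determines $\kappa$ from $B$. The condition on the $\rho_i$ is thus necessary.

Suppose that $\rho_i'$ also satisfy it, and put
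$\Omega'=\sum(\rho_i'-\rho_i)H_i$. The set $\Sigma^\circ$ is open and dense in
$\Sigma$. Along it $\Sigma$ is a submanifold and $Q$ is its sheaf of
functions, so $\theta_{\Omega'}$ is multiplication by a function. By the fact
at the end of section 3 this function is the eigenvalue of $\Omega'$ on $\s$,
which is zero. The image of $\theta_{\Omega'}$ is then supported in
codimension at least four, and vanishes. By (\ref{trivial}), $\Omega'$ is the
residue of a homogeneous solution (\ref{subtract}). Adding this solution to
$R$ replaces $\rho_i$ by $\rho_i'$.

Finally, a holomorphic R-matrix gives $(C2')$ everywhere, $(C2')$ gives
$\kappa=0$, and if $\kappa=0$ we may take $\rho_i'=0$. This proves Result
\ref{r4}.

\paragraph{Three extensions.}
Lax matrices with a reduction symmetry generally violate $(G2)$, and the
argument shows which poles they need. Suppose that a finite group $\Gamma$ of
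automorphisms of $U$ satisfies $L(\gamma u)=\sigma_\gamma L(u)$, with
$\sigma_\gamma$ an automorphism of $\g$. Assume $(G1)$ and $(G3)$, and assume
the bound in $(G2)$ only for $u\notin\Gamma v$. Then $\Sigma^{(2)}$ still has
codimension at least four. The ideal of maximal minors is invariant under
automorphisms of $\g$, so $\delta(\gamma v)\beta=0$. Hence $u-\gamma v$
annihilates $\beta$ near any point with $u=\gamma v$ and $\partial_uw\ne0$,
and $(T2)$ gives $\prod_\gamma(u-\gamma v)\,\beta=0$. Involution therefore
yields an R-matrix whose only singularities are simple poles along
$u=\gamma v$.

Secondly, $U$ may be a punctured elliptic curve. The local arguments are
unchanged, and $(T3)$ is applied to matrices with a simple pole on the
diagonal. In (\ref{main}) and (\ref{subtract}) one replaces $1/(u-v)$ by the
antisymmetric function $\zeta(u-v)-\zeta(u)+\zeta(v)$.

Thirdly, if the order of the pole is of no concern, $(G2)$ alone suffices.
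\emph{Under $(G2)$, an R-matrix holomorphic for $u\ne v$ exists if and only if
$J^T(u)B=MA(v)$ for some $\ell\times n$ matrix $M$ holomorphic for $u\ne v$.}
The rows of this equation say that each spectral invariant generates a Lax
equation for $L(v)$. For necessity take $M=-J^T(u)R^\pi$.

For sufficiency, omit $Q$ from (\ref{res}) and tensor together the resulting
complexes for $L(u)$ and $L(v)$. Each factor is locally split exact where its
Lax matrix is regular. The product, of length six, is therefore exact in every
degree off $\Sigma^{(2)}$. On the Stein manifold $\{u\ne v\}$ we may apply
$(T1)$ to its terms of degrees one to six, and conclude that it is exact in
degree two. The Lax equations and their images under $\pi$ say that $B$ is the
middle component of a cycle of degree two, whose outer components are $M$ and
$M^\pi$ up to sign. This cycle is a boundary, so $B=A^T(u)R_1+R_2A(v)$. Then
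$\frac12(R_1-R_2^\pi)$ is an R-matrix.

\section{Examples}

\paragraph{Rational Lax matrices with an arbitrary bracket.}
Fix $L_0\in\g$ and distinct points $z_1,\dots,z_r$ with $r\ge2$, and let
$$
L(u)=L_0+\sum_{j=1}^r\frac{x_j}{u-z_j},\qquad
(x_1,\dots,x_r)\in\cM=\g^r,\qquad U=\CC\setminus\{z_1,\dots,z_r\}.
$$
Both $(L(u),L(v))$, for $u\ne v$, and $(L(u),\partial_uL(u))$ are surjective
affine maps from $\cM$ to $\g\times\g$. Hence $(G1)$--$(G3)$ hold and conical
crossings are dense. It follows that \emph{every} holomorphic or polynomial
Poisson bracket on $\g^r$ for which the spectral invariants commute is given
by an R-matrix (\ref{main}).

The higher Hessians cannot be omitted. For $gl(N)$ take Sklyanin's quadratic
bracket $\{L(u)\x L(v)\}=[P,L(u)\otimes L(v)]/(u-v)$, one of the family of
brackets studied in \cite{HH}. At a crossing with double eigenvalue $\lambda$,
and for $x,y\in\s$,
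$$
x^TB(u,u)y=\Tr(\partial_uL\,xLy)-\Tr(Lx\,\partial_uL\,y)
=\lambda\Tr(\partial_uL\,[x,y]).
$$
Thus $\kappa=\lambda$. For $N\ge4$ this function has two limits at a diagonal
matrix with two distinct double eigenvalues. So no residue of the form
$\rho P$, with $\rho$ a holomorphic function, is possible.

\paragraph{The periodic Toda chain.}
The hypotheses can also hold when $\dim\cM$ is much smaller than $\dim\g$. Let
$N\ge3$, and let $\cM$ have coordinates $a_j\ne0$ and $b_j$, with $j$ taken
modulo $N$. The nonzero brackets are $\{b_j,a_j\}=a_j$ and
$\{b_{j+1},a_j\}=-a_j$. For $u\ne0$ let $L(u)\in gl(N)$ be the operator
$$
(L\psi)_j=a_{j-1}\psi_{j-1}+b_j\psi_j+a_j\psi_{j+1},\qquad\psi_{j+N}=u\psi_j .
$$
Its spectral invariants are well known to be in involution.

The matrix $L(u)$ is irregular when it has two independent eigenvectors
$\phi,\psi$ with the same eigenvalue $\lambda$. Their Wronskian
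$W=a_j(\phi_j\psi_{j+1}-\psi_j\phi_{j+1})$ is nonzero and independent of $j$,
which forces $u^2=1$. Thus
$\Sigma=(\Sigma_+\times\{1\})\cup(\Sigma_-\times\{-1\})$ with
$\Sigma_\pm\subset\cM$.

Put $\Psi_j=(\phi_j,\psi_j)^T$. Conversely, take any vectors $\Psi_j\in\CC^2$
with $\Psi_{j+N}=\pm\Psi_j$ and $\det(\Psi_j,\Psi_{j+1})\ne0$, and set
$a_j=1/\det(\Psi_j,\Psi_{j+1})$. Then $a_{j-1}\Psi_{j-1}+a_j\Psi_{j+1}$ is a
multiple of $\Psi_j$, and this multiple determines $\lambda-b_j$. Each of
$\Sigma_\pm$ is therefore the image of a Zariski open subset of $\CC^{2N+1}$,
and is irreducible.

Foxman and Robbins \cite{FR} describe the real points of these sets. Each of
the $N-1$ possible coincidences among the eigenvalues of $L(1)$ or of $L(-1)$
occurs by itself at some real point. So each of $\Sigma_\pm$ contains a
crossing that does not lie in the other. At such a point take $\phi,\psi$
orthonormal. The derivatives of $L$ with respect to $b_1$, $b_2$, $a_1$ and
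$u$, compressed to the double eigenspace, are
$$
\Psi_1\Psi_1^T,\qquad\Psi_2\Psi_2^T,\qquad\Psi_1\Psi_2^T+\Psi_2\Psi_1^T,
\qquad a_N(\Psi_N\Psi_1^T-\Psi_1\Psi_N^T).
$$
The first three span the symmetric matrices, and the last is antisymmetric and
nonzero. The crossing thus lies in $\Sigma^\circ$. By irreducibility conical
crossings are dense and $(G1)$ and $(G3)$ hold. Further, $\Sigma_\pm$ are
distinct irreducible sets of codimension two in $\cM$. They meet in
codimension at least three, which gives $(G2)$.

To find $\kappa$ at a point of $\Sigma^\circ$, choose independent
eigenvectors with $\phi\cdot\psi=\sum_{j=1}^N\phi_j\psi_j\ne0$. Since
$L(\pm1)$ is symmetric, $x=\phi\phi^T$ and $y=\psi\psi^T$ lie in $\g_L$.
Holding $\phi$ and $\psi$ fixed in the bracket, we find
\begin{align*}
\{\phi^TL\phi,\psi^TL\psi\}
&=2\sum_j\phi_j^2\psi_j(a_j\psi_{j+1}-a_{j-1}\psi_{j-1})
-(\phi\leftrightarrow\psi)=4W\,\phi\cdot\psi,\\
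\Tr(\partial_uL\,[x,y])
&=2a_N(\psi_N\phi_1-\psi_1\phi_N)\,\phi\cdot\psi=-2uW\,\phi\cdot\psi .
\end{align*}
Hence $\kappa=-2u$. Result \ref{r4} gives an R-matrix $-2vP/(u-v)+R_0$, which
has the pole of the usual trigonometric one, and shows that no dynamical
choice removes this pole. The first line also shows that $(C2)$ fails for
$L(1)$ at its crossings. So the Lax matrix $L(1)$ without spectral parameter
has no R-matrix at those points, although its invariants are in involution.
This reflects the fact, found in \cite{FR}, that the degeneracies form
symplectic submanifolds.

\paragraph{When the hypotheses fail.}
Identify $sl(2)$ with $\CC^3$ under the cross product, and let $p_j,q_j$ be
canonical coordinates. Here $w$ is a multiple of $L$ and the only basic
invariant is $(L,L)$. The invariants are in involution in each case below.

The bound five in $(G2)$ cannot be lowered. The matrix
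$L(u)=(p_1,q_1,p_2+up_3)$ satisfies $(G1)$ and $(G3)$. For $u\ne v$ the set
$\Sigma^{(2)}$ is $p_1=q_1=p_2=p_3=0$, of codimension four. There
$A(u)=A(v)=0$ while $B\ne0$, so (\ref{matsp}) has no solution.

Condition $(G3)$ is needed for the pole to be simple. The matrix
$L(u)=(p_1,q_1,u^2)$ satisfies $(G1)$ and $(G2)$, and $B$ is a nonzero
constant. Equation (\ref{Seq}) would place $u-v$ in the ideal
$(p_1,q_1,u^2,v^2)$, which does not contain it.

In Result \ref{r1} the density of conical crossings cannot be weakened to
$\codim\Sigma=3$. For $L=(p_1^2,q_1^2,p_2)$ condition $(C2)$ holds everywhere,
since $\g_L$ is a line where $L\ne0$ and $B=0$ where $L=0$. A holomorphic
solution of (\ref{mat}) would place $p_1q_1$ in the ideal
$(p_1^2,q_1^2,p_2)$, which again does not contain it.

\section{Discussion}

The pointwise theory of \cite{Br} leaves a large freedom in the R-matrix. For
Lax matrices in general position we have seen what this freedom can achieve.
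The poles on $\det\Lambda=0$, and those at regular matrices with a repeated
eigenvalue, are artefacts of the construction. The one true obstruction is the
restriction of $\{L\x L\}$ to the $sl(2)$ at a crossing. Without a spectral
parameter it must vanish. With one, involution forces it to be proportional to
$(\partial_uL)_\s$, and a simple pole at $u=v$ absorbs it. The coefficient
$\kappa$ is the part of the residue that no choice of R-matrix can alter.

Our proofs do not give a closed formula for $R_0$. For polynomial data it can
be found by linear algebra, using an ansatz of increasing degree, and the
results guarantee that this terminates. We have not controlled $R$ at the
poles of $L(u)$, nor treated real phase spaces with data that are merely
smooth. The Jacobi identity has not been used at all. It would be interesting
to know when it allows (\ref{main}) to be chosen so as to satisfy a dynamical
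Yang--Baxter equation as well.

\end{document}
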